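# Anomalous Floquet–Anderson phases created by static disorder in a driven Chern insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbour two-band Chern insulator with hopping and mass following arbitrary periodic waveforms. Without disorder we obtain the winding numbers in closed form. They depend only on the time integrals of the two couplings, never exceed one in magnitude, and never take the same nonzero value in the $0$ and $\pi$ gaps. We then prove that static disorder removes all three restrictions. For any prescribed time integrals and any integer $n$, a spatially uniform multistep drive turns the model, with suitable independent on-site energies, into an anomalous Floquet–Anderson insulator with winding number $n$. Both localization at all quasienergies and the value of the invariant are established rigorously. The drive can be chosen so that the clean system is an atomic insulator.

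## I. Introduction

The chiral edge modes of a static two-dimensional insulator are counted by the Chern numbers of its bands [1,2]. Periodic driving can create such bands [3], and it also allows edge modes that Chern numbers miss [4,5]. Each quasienergy gap carries its own winding number [5]. With disorder this leads to the anomalous Floquet–Anderson insulator (AFAI), in which every bulk state is localized although the winding number is nonzero [6]. Evidence for this phase has recently been reported in cold atoms [7].

Roy and Sreejith [8] analysed the Chern insulator of Ref. [2] with its mass switched between two values. They found that the clean phase is set by the mean of the drive and is independent of its amplitude. In their numerics strong disorder led to a trivial insulator, and they asked whether a fully localized bulk could instead coexist with edge modes. Shi, Zhang and Zhang [9] argued that two-step drives preserving the fourfold symmetry give winding numbers of magnitude at most one and no anomalous phase, and obtained larger values by breaking that symmetry. For general waveforms, the invariants can be read from the band inversion surfaces of the Floquet Hamiltonian [10], or found modulo the order of a rotation from symmetry indicators [11].

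Disorder is known to induce topological phases by shifting phase boundaries [12,13]. Two routes from a Chern insulator to an AFAI have also been proposed and supported numerically, one using random kicks [14] and one using resonant driving [15]. In both, the AFAI inherits its edge modes from a gap of the parent system. Rigorous work covers localization for random unitaries [16] and for weak driven hopping [17], and defines the invariants when localization is assumed [18]. The solvable model of Ref. [6] has a time-dependent random potential. We know of no earlier proof of an AFAI with static disorder.

In this work we determine how far the dependence on the mean extends. In the clean model it holds for every waveform of both couplings, as a consequence of an exact formula valid for any number of bands. With static disorder it fails completely: at fixed time integrals of the couplings, every integer occurs as the winding number of a fully localized phase. This includes values that no waveform can produce in any gap of the clean model. The mechanism is that random energies give different bonds different resonance frequencies, so that a uniform drive can address them separately.

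The disordered result is an existence theorem. It uses an alloy with many narrow levels and a drive with many steps. It does not cover the box distribution or the two-step protocol of Ref. [8].

Section II recalls the invariant and derives the exact formula. Section III defines the model. Sections IV and V treat the clean and disordered systems, and Sec. VI discusses the results. The localization estimate is proved in the Appendix.

## II. Winding number of a Floquet evolution

Let $U(\mathbf k,t)$ be generated by a Bloch Hamiltonian $H(\mathbf k,t)$ of period $T$, smooth in $\mathbf k$ and piecewise continuous in $t$. We say that $\epsilon$ lies in a gap if $e^{-i\epsilon}$ is never an eigenvalue of $U(\mathbf k,T)$. We then write $U(\mathbf k,T)=e^{-iTH^\epsilon_{\rm eff}}$, with the spectrum of $TH^\epsilon_{\rm eff}$ in $(\epsilon-2\pi,\epsilon)$. The loop $\mathcal U$ equals $U$ for $t\le T$ and $e^{-i(2T-t)H_{\rm eff}^\epsilon}$ for $T\le t\le 2T$. Its winding number is

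$$\nu_\epsilon=\frac1{24\pi^2}\int\Omega(\mathcal U),\qquad \Omega(\mathcal U)={\rm Tr}\,(\mathcal U^{-1}d\,\mathcal U)^3,\tag{1}$$

with orientation $dt\wedge dk_x\wedge dk_y$. We use two facts from Ref. [5]. The number $\nu_\epsilon$ is an integer homotopy invariant of the loop. Its values in two gaps differ by the Chern number of the spectral projector between them.

Let $S$ be a Hermitian matrix with integer eigenvalues. Let $\phi(\mathbf k)$ be an angle that is smooth outside a finite set $Z$, with $|\nabla\phi|\le C/{\rm dist}(\mathbf k,Z)$ and vorticity $w_{\mathbf K}$ at $\mathbf K\in Z$.

**Theorem 1.** *Suppose that $e^{i\phi S}He^{-i\phi S}$ is invariant, at each time, under a reflection of the Brillouin zone that preserves $Z$. Suppose also that $[H(\mathbf K,t),S]=0$ for $\mathbf K\in Z$. Then in every gap*

$$\nu_\epsilon=\frac1{2\pi}\sum_{\mathbf K\in Z}w_{\mathbf K}\,{\rm Tr}\,S\Big[TH^\epsilon_{\rm eff}(\mathbf K)-\int_0^TH(\mathbf K,t)\,dt\Big].\tag{2}$$

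*Proof.* Remove equal small disks around the points of $Z$, and put $V=e^{i\phi S}\mathcal Ue^{-i\phi S}$ on the remainder. Two applications of the Polyakov–Wiegmann identity [19],

$$\Omega(AB)=\Omega(A)+\Omega(B)-3\,d\,{\rm Tr}(A^{-1}dA\wedge dB\,B^{-1}),$$

give

$$\Omega(\mathcal U)=\Omega(V)+3i\,d\big[d\phi\wedge{\rm Tr}\,S(V^{-1}dV+dV\,V^{-1})\big].$$

The loop $V$ is reflection invariant and a reflection reverses orientation, so $\int\Omega(V)=0$. Integrating the second term over time leaves $3i\,d(I\,d\phi)$, where

$$I(\mathbf k)=\oint dt\,{\rm Tr}\,S(\mathcal U^{-1}\partial_t\mathcal U+\partial_t\mathcal U\,\mathcal U^{-1})$$

is continuous on the whole zone. As the disks shrink, Stokes' theorem gives $\int\Omega(\mathcal U)=-6\pi i\sum w_{\mathbf K}I(\mathbf K)$. At $\mathbf K$ the loop commutes with $S$, so $I(\mathbf K)=2i\,{\rm Tr}\,S[TH^\epsilon_{\rm eff}-\int H\,dt]$. This is Eq. (2). ∎

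## III. Model and multistep drive

### A. Hamiltonian

Each site of the square lattice carries two orbitals, $\alpha$ and $\beta$, with $\sigma^z=\pm1$. We label orbitals by $x,y$ and write $|x-y|$ for the maximum-norm distance between their sites. The Hamiltonian is

$$H(t)=J(t)\,h+M(t)\,\sigma^z+v,\tag{3}$$

$$h(\mathbf k)=-\sin k_x\,\sigma^x-\sin k_y\,\sigma^y-(\cos k_x+\cos k_y)\,\sigma^z .$$

The real functions $J$ and $M$ have period $T$ and do not depend on position. We call

$$\mathcal J=\int_0^TJ\,dt,\qquad \mathcal M=\int_0^TM\,dt$$

the areas of the drive. In Ref. [8], $T=1$, $\mathcal J=J$ and $\mathcal M=(M_A+M_B)/2$.

### B. Static disorder

The potential $v$ is diagonal and independent of time:

$$v_x=E_{c_x}+\eta\,u_x .\tag{4}$$

The species $c_x$ is uniform on $\{1,\dots,N\}$, $u_x$ is uniform on $[0,1]$, and all these variables are independent. The $v_x$ are thus independent with a common bounded density.

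We assume that the differences $E_i-E_j$, $i\ne j$, are all distinct. This holds for generic levels. In particular, the law (4) can be chosen arbitrarily close to a box distribution in the sense of weak convergence.

## IV. Phase diagram of the clean system

### A. Winding numbers for an arbitrary waveform

For $v=0$ take $S=(1+\sigma^z)/2$ and $\phi=\arg(\sin k_x+i\sin k_y)$. The rotated Hamiltonian is

$$-J\sqrt{\sin^2k_x+\sin^2k_y}\;\sigma^x+[M-J(\cos k_x+\cos k_y)]\,\sigma^z ,$$

which is even in $k_x$. The vorticity is $+1$ at $(0,0)$ and $(\pi,\pi)$, and $-1$ at $(0,\pi)$ and $(\pi,0)$. At these points $H$ is diagonal, and the $\alpha$ orbital accumulates the phases $m_{\mathbf K}=\mathcal M-2\mathcal J$, $\mathcal M+2\mathcal J$, $\mathcal M$ and $\mathcal M$. Equation (2) gives, in every gap and for every waveform,

$$\nu_\epsilon=2\Big\lfloor\frac{\mathcal M-\epsilon}{2\pi}\Big\rfloor-\Big\lfloor\frac{\mathcal M-2\mathcal J-\epsilon}{2\pi}\Big\rfloor-\Big\lfloor\frac{\mathcal M+2\mathcal J-\epsilon}{2\pi}\Big\rfloor .\tag{5}$$

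The right side is even in $\mathcal J$ and $2\pi$-periodic in both $\mathcal M-\epsilon$ and $2\mathcal J$. Evaluating it on one period, we find

$$\nu_\epsilon=\begin{cases}{\rm sgn}\,\sin(\mathcal M-\epsilon),&\cos(\mathcal M-\epsilon)>\cos2\mathcal J,\\[2pt] 0,&\cos(\mathcal M-\epsilon)<\cos2\mathcal J.\end{cases}\tag{6}$$

The jumps of Eq. (5) reproduce the table of transitions in Ref. [8]. Equation (6) shows that

$$|\nu_\epsilon|\le1,\qquad \nu_0\,\nu_\pi\le0\tag{7}$$

for all waveforms, so the anomalous phase $\nu_0=\nu_\pi\neq0$ never occurs.

The obstruction is the sum rule $\sum w_{\mathbf K}m_{\mathbf K}=0$. It also bounds the width $\Delta$ of a topological gap. The spectrum of $TH_{\rm eff}^\epsilon$ lies in an interval of length $2\pi-\Delta$, so Eq. (2) gives $2\pi|\nu_\epsilon|\le2(2\pi-\Delta)$. Hence $\Delta\le\pi$ whenever $\nu_\epsilon\ne0$. A clean evolution with nonzero winding therefore cannot end near the identity.

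### B. Non-topological gap closings

The amplitude can still decide whether a gap is open. Consider the two-step mass drive with $T=1$, $J\neq0$ and $M_A\ne M_B$. Away from the four points above, the bands touch exactly when the band energies of the two steps are $2\pi n_A$ and $2\pi n_B$, with $n_A,n_B$ positive integers [8]. The squared conditions are linear in $c=\cos k_x+\cos k_y$ and $p=\cos k_x\cos k_y$, with solution

$$c=\frac{M_A+M_B}{2J}-\frac{2\pi^2(n_A^2-n_B^2)}{J(M_A-M_B)},\qquad p=\frac{4\pi^2n_A^2-M_A^2+2JM_Ac}{2J^2}-1 .$$

A real momentum exists if and only if $|c|\le2$ and $|c|-1\le p\le c^2/4$. These inequalities are strict, for example, at $n_A=n_B=1$ and $M_A=-M_B=(4\pi^2-3J^2/2)^{1/2}$. The closings, described as points or lines in Ref. [8], therefore fill open regions of parameter space. Equation (5) holds in every gap that remains open.

## V. Phase diagram with disorder

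### A. Invariants and main result

As in Refs. [6,8], we repeat an $L\times L$ sample periodically and use its Bloch phases $\boldsymbol\theta$ in place of $\mathbf k$ in Eq. (1). These phases are the fluxes through a torus. Let $\{\psi_j\}$ be an orthonormal eigenbasis of $U(T)$ at $\boldsymbol\theta=0$, and put

$$Q(x,y)=\sum_j|\psi_j(x)\psi_j(y)| .$$

Disorder averages are written $\mathbb E$, and constants $C$ never depend on $L$.

**Theorem 2.** *Fix an integer $n$ and real numbers $\mathcal J,\mathcal M$. Let $N\ge N_0(n,\mathcal J)$, fix levels with distinct differences, and let $\eta>0$ be sufficiently small. Then there is a piecewise constant drive with areas $\mathcal J,\mathcal M$ such that, for all large $L$:*

*(a) The system is localized at all quasienergies,*

$$\mathbb E\,Q(x,y)\le Ce^{-|x-y|^{1/6}}.\tag{8}$$

*On the infinite lattice, $\mathbb E\sup_{m\in\mathbb Z}|\langle x|U(T)^m|y\rangle|$ obeys the same bound.*

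*(b) With probability at least $1-Ce^{-L^{1/7}}$, $\nu_\epsilon$ is defined and equals $n$ for all $\epsilon\in[0,2\pi)$ outside a set of measure $CL^{-3}$. For each fixed $\epsilon$, the probability that $\nu_\epsilon=n$ tends to one as $L\to\infty$.*

*(c) If $\mathcal J=0$, the same drive without disorder gives $U(T)=e^{-i\mathcal M\sigma^z}$, and $\nu_\epsilon=0$ in every gap.*

Statements (a) and (b), with $n\ne0$, are the defining properties of an AFAI.

The drive has two stages. A pulse stage approximates a loop of winding number $n$, except near sparse defects. An idle stage then attaches independent random phases to the orbitals.

We measure operators in the norm

$$\|A\|_\mu=\max\Big\{\sup_x\sum_y,\ \sup_y\sum_x\Big\}\,|A_{xy}|\,e^{\mu|x-y|},$$

with a further supremum over species configurations. It is submultiplicative and dominates the operator norm. Passing to a torus with any flux preserves products and does not increase the weighted row or column sums. We may therefore make the estimates of Secs. V B and V C on the infinite lattice.

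Call $x$ *$r$-good* if all orbitals within distance $r$ of it have different species. For fixed $r$, this fails with probability $O(1/N)$.

### B. Operators made accessible by disorder

Let $P_i$ project on species $i$ and $\Pi_\sigma$ on orbital type $\sigma$. Put

$$E=\sum_iE_iP_i,\qquad h_{ij}=P_ihP_j,\qquad h_\circ=\sum_ih_{ii}.$$

Let $\mathfrak g$ be the complex Lie algebra generated by $\sigma^z$ and the $h_{ij}$ with $i\ne j$. It is closed under adjoints. Our first step is to show that, away from defects, $\mathfrak g$ contains ordinary products of the hopping operator.

**Lemma 1.** *Let $F$ be a Hermitian polynomial in $h$ and $\sigma^z$ with ${\rm Tr}\,F(\mathbf k)=0$. There are a radius $r_0$ and a Hermitian $\hat F\in\mathfrak g$ whose row $x$ depends only on the species within distance $r_0$ of $x$, and equals row $x$ of $F$ whenever $x$ is $r_0$-good. Both $r_0$ and a bound on $\|\hat F\|_\mu$ are independent of $N$.*

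*Proof.* If $A=P_iAP_j$ and $B=P_jBP_l$ with $l\ne i$, then $BA=0$, so

$$[A,B]=AB.\tag{9}$$

Commutators with $\sigma^z$ separate $h_{ij}$ into $h^+_{ij}=\Pi_\alpha h_{ij}\Pi_\beta$, $h^-_{ij}=\Pi_\beta h_{ij}\Pi_\alpha$ and the type-preserving part $h^0_{ij}$. For $i\ne j$ define $g^{\alpha\beta}_{ij}=h^+_{ij}$, $g^{\beta\alpha}_{ij}=h^-_{ij}$ and

$$g^{\alpha\alpha}_{ij}=\sum_{l\ne i,j}h^0_{ij}h^+_{jl}h^-_{lj},\qquad g^{\beta\beta}_{ij}=\sum_{l\ne i,j}h^0_{ij}h^-_{jl}h^+_{lj}.$$

These lie in $\mathfrak g$ by Eq. (9). On a $3$-good row, the last two hops must go to a neighbour and return. There are four such excursions, each of weight $1/4$. On these rows, therefore, $g^{\sigma\sigma'}_{ij}=\Pi_\sigma h_{ij}\Pi_{\sigma'}$.

Fix types $\sigma_0,\dots,\sigma_q$ and form

$$\sum g^{\sigma_0\sigma_1}_{i_0i_1}g^{\sigma_1\sigma_2}_{i_1i_2}\cdots g^{\sigma_{q-1}\sigma_q}_{i_{q-1}i_q}.\tag{10}$$

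The sum runs over sequences in which consecutive species differ and $i_0$ does not recur. By Eq. (9) it lies in $\mathfrak g$. On a $(q+3)$-good row $x$, it is the sum over all walks of $h$ with the given types that never return to $x$. Each walk has a single species sequence, so Eq. (10) is bounded entrywise by $(|h|+|h|^3)^q$, where $|h|$ has entries $|h_{xy}|$. This bound does not involve $N$.

Now $F$ is a combination of monomials $\Pi_{\sigma_0}h\Pi_{\sigma_1}\cdots h\Pi_{\sigma_q}$. In an entry with $y\ne x$, split each walk at its last visit to $x$. By translation invariance, the closed initial parts sum to numbers that depend only on the types. Hence the off-diagonal part of $F$ agrees on good rows with a fixed combination of the operators (10). The diagonal part of $F$ is a multiple of $\sigma^z$, because $F(\mathbf k)$ is traceless. Add the two and take the Hermitian part. The radius $r_0=6\deg F+3$ suffices. ∎

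At $\eta=0$, write $U(t)=e^{-itE}G(t)$. Then $G$ is generated by

$$J(t)\sum_{i,j}e^{i(E_i-E_j)t}h_{ij}+M(t)\sigma^z.\tag{11}$$

The next lemma applies standard ideas of Lie-algebraic and frequency-selective control [20], with errors uniform over the lattice.

**Lemma 2.** *Let $\hat F\in\mathfrak g$ be Hermitian, $A=\hat F+\mathcal Jh_\circ$ and $\delta'>0$. There are a piecewise constant drive on an interval $[0,\tau]$ with $\int J\,dt=\mathcal J$, and a Lipschitz function $f$ rising from $0$ to $1$, such that*

$$\|G(t)-e^{-if(t)A}\|_\mu\le\delta'\qquad(0\le t\le\tau).$$

*Proof.* On an interval of length $\tau_0$, starting at any time, consider the following pulses. In each, the other coupling is zero.

| Pulse | Elementary generator $B$ |
|---|---|
| $J=(2/\tau_0)\,{\rm Re}[\zeta e^{-i(E_i-E_j)t}]$, $\ i\ne j$, $\ \zeta\in\mathbb C$ | $\zeta h_{ij}+\bar\zeta h_{ji}$ |
| $M=a/\tau_0$, $\ a\in\mathbb R$ | $a\sigma^z$ |
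| $J=a/\tau_0$, $\ a\in\mathbb R$ | $ah_\circ$ |

Because the level differences are distinct, Eq. (11) equals $B/\tau_0$ plus finitely many terms of size $O(1/\tau_0)$ oscillating at fixed nonzero frequencies. Integrate these terms by parts in Duhamel's formula. The evolution after a time $t'\le\tau_0$ is then $e^{-it'B/\tau_0}+O(1/\tau_0)$ in $\|\cdot\|_\mu$. For the first pulse we take $\tau_0$ to be a whole number of oscillations, so that its area vanishes.

The Hermitian elements of $\mathfrak g$ arise from the first two kinds of generator by real linear combinations and brackets $-i[B,B']$. To generate $B+B'$ or $-i[B,B']$, repeat $q$ times the block

$$e^{-iB/q}e^{-iB'/q}\qquad\text{or}\qquad e^{-iB/\sqrt q}e^{-iB'/\sqrt q}e^{iB/\sqrt q}e^{iB'/\sqrt q}.$$

Each block agrees with the desired step of length $1/q$ up to $O(q^{-3/2})$, and its path stays within $O(q^{-1/2})$ of the identity. The whole path is thus approximated uniformly. Induction on the number of operations handles every real multiple of $\hat F$.

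One more sum adds $\mathcal Jh_\circ$, with total area exactly $\mathcal J$. We take $f$ linear on each block of this last sum. Finally, subdivide each pulse finely and replace $J$ by its local averages. This preserves the area of every pulse and changes $G$ arbitrarily little. ∎

### C. The drive and its localization

After the pulse stage, set $J=0$ for a time $2\pi/\eta$, with $M$ equal to the constant that makes the total mass area $\mathcal M$. Then

$$U(T)=\Theta\,G_\eta(\tau),\qquad \Theta={\rm diag}\big(e^{-i(2\pi u_x+\chi_x)}\big).\tag{12}$$

Here $\chi_x$ depends only on the type and species of $x$, and $G_\eta$ is generated by Eq. (11) plus $\eta u$. The phases in $\Theta$ are uniform. They are correlated with $G_\eta$, however, since static disorder also acts during the pulses. The following estimate, proved in the Appendix, allows for this.

**Lemma 3.** *For each $\mu>0$ there is $\delta\in(0,1)$, and for each $K_1,r\ge1$ there is $N_0$, such that the following holds for $N\ge N_0$. Let $\mathcal A(t)$, $0\le t\le1$, be Hermitian operators on a torus with $\int\|\mathcal A\|_\mu dt\le K_2$, whose row $x$ depends only on the species within distance $r$ of $x$. Let $G^\kappa$ be the time-one evolution of $\mathcal A(t)+\kappa u$, and suppose that*

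$$\sum_{y\ne x}|G^0_{xy}|e^{\mu|x-y|}\le\begin{cases}\delta,&x\text{ is }r\text{-good},\\ K_1,&\text{otherwise}.\end{cases}\tag{13}$$

*Then $\Theta G^\kappa$ satisfies Eq. (8) for $0\le\kappa\le\kappa_0$. The constants $C$ and $\kappa_0>0$ depend only on $\mu,r,K_1,K_2$.*

It matters that $N_0$ does not depend on $K_2$, because the pulses are chosen after $N$.

Our target is built from the static Chern insulator $H_0=h+\sigma^z$. Let $P_-$ project on its lower band, and set

$$F_\infty=\pi n\,{\rm sgn}H_0=\pi n(1-2P_-),\qquad e^{-iF_\infty}=(-1)^n.$$

The square $H_0^2=1+2(1-\cos k_x)(1-\cos k_y)$ is a scalar in $[1,9]$. The binomial series for $H_0(H_0^2)^{-1/2}$ in powers of $1-H_0^2/5$ therefore converges uniformly in a complex neighbourhood of the zone. Hence it converges in $\|\cdot\|_\mu$ for some $\mu>0$. Fix this $\mu$ and the corresponding $\delta$. We make the remaining choices in the following order.

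1. Truncate the series for $F_\infty$ to a polynomial $F$, so that $\|e^{-iB}-(-1)^n\|_\mu\le\delta/3$ for every $B$ on the segment from $F$ to $F_\infty$. The polynomial $F$ is odd in $H_0$, so $F(\mathbf k)$ is traceless.

2. Put $A=\hat F+\mathcal Jh_\circ$, using Lemma 1. Since $h_\circ$ vanishes on good rows, $A-F$ vanishes on $r_0$-good rows. For $B$ on the segment from $A$ to $F$,
$$e^{-iB}-e^{-iF}=-i\int_0^1e^{-i(1-t)F}(B-F)e^{-itB}dt .$$
If $x$ is $r$-good, the first factor must carry it farther than $r-r_0$. The weighted sum of row $x$ is then at most $C'e^{\|F\|_{2\mu}}e^{-\mu(r-r_0)}$, with $C'$ independent of $N$. Choose $r\ge r_0$ to make this at most $\delta/3$.

3. Choose $K_1$, independent of $N$, to exceed $1+\|e^{-iB}\|_\mu$ on both segments. Lemma 3 now fixes $N_0(n,\mathcal J)$.

4. Given $N\ge N_0$ and the levels, take the pulses of Lemma 2 with $\delta'=e^{-\|A\|_\mu}\delta/3$.

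We deform the pulse stage in four legs, keeping $\Theta$ fixed.

- (i) Reduce the coefficient of $u$ during the pulses from $\eta$ to $0$.
- (ii) Stop the pulses at $t_0$ and finish with the generator $A$ for a time $1-f(t_0)$. Lower $t_0$ from $\tau$ to $0$.
- (iii) Move the generator linearly from $A$ to $F$.
- (iv) Move it linearly from $F$ to $F_\infty$.

In leg (ii) the endpoint stays within $\delta/3$ of $e^{-iA}$ in $\|\cdot\|_\mu$. Together with steps 1–3, this shows that Eq. (13) holds throughout the deformation. After rescaling time, all members share a bound $K_2$, and $\kappa\le\eta\tau$. We finally require $\eta\le\kappa_0/\tau$.

Lemma 3 then gives Eq. (8) uniformly along the deformation, and in particular for the physical drive. For fixed $m$, the torus matrix elements of $U(T)^m$ are bounded by $Q$ and converge to those of the infinite lattice. Fatou's lemma completes the proof of (a).

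If $\mathcal J=0$, every hopping pulse has zero area and acts while $M=0$. Without disorder each such pulse is the identity. Together with Eq. (5), this proves (c).

### D. The winding number

The spectrum need not have a gap of fixed width, so we must check that eigenvalues crossing the branch cut do not change the invariant.

Parametrize the deformation by $\lambda\in[0,1]$. The evolution is continuous in $\lambda$, and its endpoint is Lipschitz in $\lambda$ uniformly in $L$ and $\boldsymbol\theta$. Take a grid of spacing $L^{-3}$. By Eq. (8) and Markov's inequality, with probability at least $1-Ce^{-L^{1/7}}$ we have

$$Q(x,y)\le L^{-20}\quad\text{for all }|x-y|\ge L/10\tag{14}$$

at every grid point. We work on this event.

Fix a grid point. Each $\psi_j$ has a component of size at least $(2L^2)^{-1/2}$. By Eq. (14), restricting $\psi_j$ to the box of radius $L/10$ around that component changes it by $O(L^{-18})$ in norm. Lift the restriction to a function $\varphi_j$ on one such box in the infinite lattice, and form the Bloch sum

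$$\psi_j^{\boldsymbol\theta}(y)=\sum_{\mathbf m\in\mathbb Z^2}e^{-i\boldsymbol\theta\cdot\mathbf m}\varphi_j(y+L\mathbf m).$$

Two of these boxes overlap for at most one translate, so $|\langle\psi_i^{\boldsymbol\theta}|\psi_j^{\boldsymbol\theta}\rangle|$ is independent of $\boldsymbol\theta$. Up to an error exponentially small in $L$, $U(T)\varphi_j$ is supported in a box of radius $L/5$. The norm of the error in the eigenvalue equation is therefore independent of $\boldsymbol\theta$ to the same accuracy.

The matrix with columns $\psi_j^{\boldsymbol\theta}$ is thus unitary up to $O(L^{-16})$. Its unitary polar factor $\Psi(\boldsymbol\theta)$ is continuous and periodic, and

$$\Psi(\boldsymbol\theta)^\dagger U_{\boldsymbol\theta}(T)\Psi(\boldsymbol\theta)=D+O(L^{-16}),\tag{15}$$

where $D$ is the diagonal matrix of eigenvalues at $\boldsymbol\theta=0$.

Call $\epsilon$ admissible if $e^{-i\epsilon}$ is at least $L^{-5}$ from the spectrum of $D$. By Eq. (15), admissible values lie in gaps for all $\boldsymbol\theta$. A contour integral of the resolvent shows that, in the frame $\Psi$, the spectral projector between two of them is within $O(L^{-6})$ of a constant projector. Its Chern number is therefore zero. Hence $\nu_\epsilon$ takes the same value at all admissible $\epsilon$.

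There are only $2L^2$ eigenvalues, so some $e^{-i\epsilon}$ is at least $L^{-2}$ from all of them. For large $L$, this value stays in a gap until the next grid point and is admissible there. Homotopy invariance shows that the common winding number is the same at all grid points.

It remains to identify the two ends. The physical evolution is the product of a diagonal path and $G_\eta(t)$. With its endpoint fixed, it is homotopic to the path that runs through $G_\eta$ first and the diagonal factor afterwards. This is the start of the deformation.

At the other end, the Floquet operator is $(-1)^n\Theta$. The diagonal part of the path and the return map do not depend on $\boldsymbol\theta$, so they contribute nothing to Eq. (1). What remains is

$$e^{-itF_\infty}=e^{-i\pi nt}e^{2\pi intP_-},\qquad 0\le t\le 1,$$

and the scalar factor does not affect the integrand. This evolution is translation invariant, and its momenta cover the Brillouin zone once as $\boldsymbol\theta$ varies.

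Apply Theorem 1 to $H=-2\pi nP_-$, with $S$ and $\phi$ as in Sec. IV, $T=1$, $\epsilon=\pi$ and $H_{\rm eff}=0$. Among the four vortices, $P_-$ projects on $\alpha$ only at $(0,0)$. Therefore

$$\nu=n\sum_{\mathbf K}w_{\mathbf K}\,{\rm Tr}\,SP_-(\mathbf K)=n .$$

The inadmissible values of $\epsilon$ have measure $O(L^{-3})$. By Eq. (A2) below, a fixed $\epsilon$ is inadmissible with probability $O(L^{-1/2})$. This proves (b) and completes the proof of Theorem 2. ∎

## VI. Discussions

The dependence on the mean found by Roy and Sreejith is exact for all waveforms of the clean model, and it confines that model to the phases in Eq. (7). Static disorder removes the restriction. The same two uniform controls then produce a localized phase with any prescribed winding number, at any prescribed areas. In particular, the coexistence of complete localization and nonzero winding asked about in Ref. [8] does occur in this lattice model.

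Equation (9) explains the difference. In the clean system, commutators of $h$ and $\sigma^z$ vanish at the four vortices and cannot affect the sum rule $\sum w_{\mathbf K}m_{\mathbf K}=0$. Species labels turn commutators into products. These supply terms such as $\cos k_x\cos k_y\,\sigma^z$, which violate it. The drive keeps the fourfold symmetry, and so does the law of the disorder.

We have not optimized the construction, and the numbers of species and steps it requires are large. The decay in Eq. (8) bounds all moments of the position, but the exponent $1/6$ comes from the method. It remains open whether the result holds for an exact box distribution, for a drive of the mass alone, or for a drive with only two steps.

## Appendix: Proof of the localization estimate

We obtain an initial estimate from fractional moments and self-avoiding walks [16,21]. We propagate it by a multiscale argument [22], and pass to eigenfunctions along the lines of Ref. [23]. Throughout, $s=1/24$, $|z|=1$ and $0\le\kappa\le1$.

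### 1. Two basic bounds

For a set $\Lambda$ of orbitals, define $U_\Lambda$ by restricting $\Theta$ and the generator to $\Lambda$. Put $R_\Lambda=(1-zU_\Lambda)^{-1}$. For $B\subset\Lambda$ let

$$\Gamma=U_\Lambda-U_B\oplus U_{\Lambda\setminus B},\qquad R'=R_B\oplus R_{\Lambda\setminus B}.$$

Let $d(a)$ be the distance from $a$ to the other side of the cut. Every term in Duhamel's formula for $\Gamma$ crosses the cut, so

$$|\Gamma_{ab}|\le Ce^{-\mu\max\{|a-b|,\,d(a),\,d(b)\}},\qquad R_\Lambda-R'=zR'\Gamma R_\Lambda=zR_\Lambda\Gamma R'.\tag{A1}$$

We also have the Wegner bound

$$\mathbb P(\|R_\Lambda\|>\xi)\le C|\Lambda|\,\xi^{-1/2},\qquad\xi\ge1.\tag{A2}$$

To prove it, shift every $u_x$ in $\Lambda$ by $e\in[0,\xi^{-1/2}]$; a similar shift is used in Ref. [17]. This changes probabilities by at most $|\Lambda|\xi^{-1/2}$ and multiplies $U_\Lambda$ by $\exp[-i(2\pi+\kappa)e]$. Each eigenvalue is within $1/\xi$ of $\bar z$ for at most a fraction $C\xi^{-1/2}$ of the shifts. Averaging over $e$ gives Eq. (A2).

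For the box $B=B_\ell(x)$ of radius $\ell\le L/8$, define

$$X_\ell(x)=\sum_{a\in B}\big(|R_B(x,a)|+|R_B(a,x)|\big)e^{-\mu(\ell-|a-x|)/2},$$

$$Y_\ell=\min(1,X_\ell),\qquad m(\ell)=\sup_{x,z}\mathbb E\,Y_\ell(x)^s+e^{-s\mu\ell/4}.$$

Boxes whose centres are more than $2\ell+2r$ apart are independent.

### 2. Initial estimate at $\kappa=0$

For a set $\Lambda$, let $\mathcal G_\Lambda$ be the inverse of the restriction of $\Theta^{-1}-zG^0$ to $\Lambda$. It exists almost surely, because the determinant is a nonzero polynomial in the random phases. By the Schur formula,

$$\mathcal G_\Lambda(x,x)=\big(e^{i(2\pi u_x+\chi_x)}-\Sigma\big)^{-1},$$

with $\Sigma$ independent of $u_x$. The average of $|\mathcal G_\Lambda(x,x)|^s$ over $u_x$ is thus at most an absolute constant $C_s$. For $y\ne x$,

$$\mathcal G_\Lambda(x,y)=z\,\mathcal G_\Lambda(x,x)\sum_{x'\in\Lambda\setminus x}G^0_{xx'}\,\mathcal G_{\Lambda\setminus x}(x',y),$$

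and the sum is independent of $u_x$. Iterating at fixed species gives

$$\mathbb E_u|\mathcal G_\Lambda(x,y)|^s\le C_s\sum_{\gamma:x\to y}\prod_jC_s|G^0_{\gamma_j\gamma_{j+1}}|^s,$$

where $\gamma$ runs over self-avoiding paths.

Put $b_r=2(4r+1)^2$. An orbital fails to be $r$-good with probability at most $b_r^2/N$. Any $q$ distinct orbitals include at least $q/b_r$ that are mutually more than $2r$ apart. So all $q$ fail with probability at most $(b_r^2/N)^{q/b_r}$. Choose $\delta$, and then $N_0$, so that

$$2\delta^sC_s\sum_ye^{-s\mu|x-y|/2}\le\tfrac12,\qquad K_1^s\,(b_r^2/N_0)^{1/b_r}\le\delta^s,$$

where the sum runs over the infinite lattice. By Eq. (13), the species average of $\prod_j|G^0_{\gamma_j\gamma_{j+1}}|^s$ is at most $\prod_j2\delta^se^{-s\mu|\gamma_j-\gamma_{j+1}|}$. Summing over paths,

$$\mathbb E|\mathcal G_\Lambda(x,y)|^s\le2C_se^{-s\mu|x-y|/2}.\tag{A3}$$

Let $\tilde R=\mathcal G_B\Theta^{-1}$, and define $\tilde X$ as $X_\ell(x)$ with $\tilde R$ in place of $R_B$. Equation (A3) gives $\mathbb E\tilde X^s\le C\ell^2e^{-s\mu\ell/2}$.

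Take $\Gamma$ for the cut between $B$ and the rest of the torus, restricted to $B$. Then

$$R_B-\tilde R=-z\tilde R\Gamma R_B=-zR_B\Gamma\tilde R,$$

so $X_\ell(x)\le C\ell^2(1+\|R_B\|)\tilde X$. Using Eq. (A2) with $\xi=e^{\mu\ell/4}$, we obtain

$$m(\ell)\le C\ell^3e^{-s\mu\ell/4}\qquad(\kappa=0).\tag{A4}$$

### 3. Passing to larger scales

Let $\ell>r$, $\Lambda=B_{10\ell}(x)$ and $O=\Lambda\setminus B_{5\ell}(x)$. Suppose that the resolvents of $\Lambda$, of $O$ and of all boxes of radius $\ell$ in $\Lambda$ have norm at most $\xi\ge1$. By Eq. (A2), this fails with probability at most $C\ell^4\xi^{-1/2}$.

Terms of $X_{10\ell}(x)$ with $|a-x|\le9\ell$ carry a weight of at most $e^{-\mu\ell/2}$. For the others, cutting off $O$ in Eq. (A1) gives

$$|R_\Lambda(x,a)|\le C\xi\sum_{4\ell\le|b-x|\le6\ell}|R_\Lambda(x,b)|+C\ell^4\xi^2e^{-\mu\ell}.$$

For each such $b$, expand on the left in $B_\ell(x)$ and then on the right in $B_\ell(b)$. Entries of $\Gamma$ that join the two boxes directly are at most $Ce^{-2\mu\ell}$. Thus

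$$|R_\Lambda(x,b)|\le C\xi\,X_\ell(x)X_\ell(b)+C\ell^4\xi^2e^{-2\mu\ell}.$$

The transposed entries obey the same bounds. Since $X_\ell\le C\ell^2\xi\,Y_\ell$, there is an absolute exponent $p\ge4$ such that

$$Y_{10\ell}(x)\le C\ell^p\xi^4\Big[\sum_{4\ell\le|b-x|\le6\ell}Y_\ell(x)Y_\ell(b)+e^{-\mu\ell/2}\Big].$$

The two factors in each product are independent. Taking moments and adding the probability of the excluded event,

$$\mathbb E\,Y_{10\ell}(x)^s\le C\ell^p\big[\xi^{1/6}m(\ell)^2+\xi^{-1/2}\big].$$

If $m(\ell)\le1$, the choice $\xi=m(\ell)^{-3}$ yields

$$m(10\ell)\le C_1\ell^p\,m(\ell)^{3/2},\tag{A5}$$

with $C_1\ge1$ independent of $\kappa$. The quantity $\hat m(\ell)=C_1^2\,10^{4p}\ell^{2p}m(\ell)$ therefore satisfies $\hat m(10\ell)\le\hat m(\ell)^{3/2}$.

By Eq. (A4), we can fix $\ell_0>r$ with $\hat m(\ell_0)\le1/6$ at $\kappa=0$. Turning on $\kappa$ changes $U_B$ by at most $\kappa$ in norm. If $\kappa$ is small and the original resolvent has norm at most $\kappa^{-1/4}$, it changes by at most $2\kappa^{1/2}$. By Eq. (A2), the change in $m(\ell_0)$ thus tends to zero with $\kappa$, uniformly over the operators allowed in Lemma 3.

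Choose $\kappa_0$ so that $\hat m(\ell_0)\le1/3$ for $\kappa\le\kappa_0$. Iterating Eq. (A5) gives

$$m(10^j\ell_0)\le e^{-(3/2)^j}\tag{A6}$$

at all these scales up to $L/8$.

### 4. Eigenfunctions

Since $Q\le1$, it suffices to treat large $|x-y|$. Let $\ell$ be the largest scale $10^j\ell_0\le|x-y|/4$. Put $\varrho=m(\ell)^{1/10}$, $B=B_\ell(x)$ and $B'=B_\ell(y)$.

For each $z$, $\mathbb P(X_\ell>\varrho)\le\varrho^9$. By Markov's inequality, independence of the boxes and Eq. (A2), both of the following hold outside an event of probability $C\ell^4\varrho$:

- For each box, the set of $z$ with $X_\ell>\varrho$ has length less than $\varrho^5$.
- The spectra of $U_B$ and $U_{B'}$ are more than $2\varrho^2$ apart.

Now take any $z$. One of the boxes, say $B$, has $\|R_B(z)\|\le\varrho^{-2}$. There is a $z'$ within $\varrho^5$ of $z$ at which $X_\ell(x)\le\varrho$, and the resolvent identity gives $\|R_B(z)-R_B(z')\|\le2\varrho$. Hence

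$$\min\{X_\ell(x),X_\ell(y)\}\le C\ell^2\varrho\qquad\text{for every }z.$$

Let $\psi_j$ have eigenvalue $\bar z$, and suppose the small quantity is $X_\ell(x)$. With $\Gamma$ for the cut between $B$ and the rest of the torus, the eigenvalue equation gives $\psi_j(x)=z(R_B\Gamma\psi_j)(x)$. Therefore

$$|\psi_j(x)|\le C\ell^2\varrho\sum_be^{-\mu\,{\rm dist}(b,B)/2}|\psi_j(b)|.$$

Multiply by $|\psi_j(y)|$ and sum over these $j$, using $\sum_j|\psi_j(b)\psi_j(y)|\le1$. Treat the remaining eigenfunctions with $x$ and $y$ exchanged. Including the exceptional event, we find $\mathbb E\,Q(x,y)\le C\ell^4\varrho$. Since $\log_{10}(3/2)>1/6$, Eq. (A6) implies Eq. (8). ∎
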